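\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\f}{\mathcal F}
\newcommand{\g}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\p}{\mathcal P}
\newcommand{\s}{\mathcal S}
\newcommand{\n}{\mathcal N}
\newcommand{\cc}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cr}{C^{N,\alpha}}

\begin{document}

\title[Normal forms via linearization along orbits]
{Normal forms for non-uniform contractions via linearization along orbits}
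\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a smooth extension of a measure-preserving transformation whose
Lyapunov exponents at the zero section are negative. Kalinin and Sadovskaya
proved that $\f$ has a sub-resonance polynomial normal form, that the
normalizing coordinates are unique up to sub-resonance polynomials, and that
they also normalize the centralizer of $\f$. We give a short proof of this
theorem, in every regularity above the critical one and with all its growth
estimates. Along a single forward orbit $\f$ can be linearized, in spite of
resonances, by slowly growing coordinate changes, and these are found from one
linear equation. By Taylor's formula, any two such linearizations differ by a
sub-resonance polynomial. All three parts of the theorem follow from these two
facts.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
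\section{Introduction}

Since Poincar\'e and Sternberg \cite{St} it has been known that a smooth
contraction is polynomial in suitable coordinates near its fixed point. In the
non-stationary version of the problem one is given a family of contractions
$\f_x:\E_x\to\E_{fx}$ over a transformation $f$, and one looks for coordinate
changes $\h_x$ such that
\begin{equation}\label{conj}
\h_{fx}\circ\f_x=\p_x\circ\h_x,
\end{equation}
where the $\p_x$ are polynomials of a special kind, called sub-resonance. For
uniform contractions such coordinates were found by Katok and Lewis \cite{KL}
in dimension one, and by Guysinsky and Katok \cite{GK,G} under a narrow band
condition on the spectrum. A recent account is \cite{K}.

For non-uniform contractions, Li and Lu \cite{LL} proved existence in the
$C^\infty$ case. Kalinin and Sadovskaya \cite{KS} obtained existence,
uniqueness, and the centralizer theorem in any regularity above the critical
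level. Closely related results were proved independently by Melnick \cite{M},
using ergodic theorems for jets. The later treatment \cite{BEFR} quotes
\cite{KS} for existence and uniqueness.

Equation \eqref{conj} is nonlinear in the pair of unknowns $(\h,\p)$. In
\cite{KS,K} it is first solved for Taylor polynomials, degree by degree, and
then for the remainder, using a nonlinear contraction built from $\p^{-1}$. In
\cite{KS} uniqueness takes a second induction on the degree, and the
centralizer theorem takes a further argument. The shortest construction we know
is the recent one of Tsujii \cite{T}, written for $C^\infty$ maps along one
orbit. It treats all degrees together: it solves \eqref{conj} backwards from a
finite time, finds the polynomial at each step by the implicit function
theorem, and lets the time go to infinity. The details of uniqueness are left
to the reader there, and centralizers are not considered.

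In this paper we prove the theorem of \cite{KS} without solving \eqref{conj}.
We fix a point $x$, write $x_k=f^kx$ and $F_x=D_0\f_x$, and solve instead the
\emph{linear} equation
\begin{equation}\label{lin}
u_{k+1}\circ\f_{x_k}=F_{x_k}\circ u_k,\qquad k\ge0.
\end{equation}
Resonances are no obstacle, because $k$ runs over a half-line and the maps
$u_k$ are allowed to grow slowly. For example, the resonant map
$(t_1,t_2)\mapsto(b^2t_1+t_2^2,\,bt_2)$ is linearized in this sense by
$u_k(t)=(t_1-kb^{-2}t_2^2,\,t_2)$. We set $\h_x=u_0$. A slowly growing sequence
of maps that intertwines two \emph{linear} contractions is easily seen to
consist of sub-resonance polynomials. Comparing in this way the linearizations
that start at $x$ and at $fx$, we obtain \eqref{conj}. The same comparison
gives uniqueness and the centralizer theorem. Thus $\p$ is never an unknown,
and the proof needs neither an induction on the degree nor a nonlinear scheme
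for $(\h,\p)$.

Several ingredients are classical. Expansions on a half-line with slowly
growing coefficients and no non-resonance conditions appear, for analytic
differential equations, in Lyapunov's first method \cite{Ly}. We solve
\eqref{lin} by Perron's method \cite{P}, and our estimate for flat maps is
essentially Sternberg's \cite{St}. Rescaling, combined with a norm in which a
whole complement of the sub-resonance polynomials is contracted, is used in
\cite{T}. Excluding Taylor terms by their growth rates is a standard argument,
see for example \cite[Section 5.3]{KS}; here it is needed only for linear maps.
Our contribution is the reduction of the whole theorem to \eqref{lin}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of results}

We work in the setting of \cite{KS}.

\begin{assumptions}\label{ass}
The map $f$ is an ergodic automorphism of a Lebesgue probability space
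$(X,\mu)$, and $\E=X\times\R^m$. The extension $\f(x,t)=(fx,\f_x(t))$ is
measurable, is defined near the zero section, and satisfies $\f_x(0)=0$. The
linear maps $F_x=D_0\f_x$ are invertible, the functions
$\log\|F_x^{\pm1}\|$ are integrable, and the Lyapunov exponents of $F$ are
$\chi_1<\dots<\chi_\ell<0$.
\end{assumptions}

Let $\La$ be the set of regular points of $F$, and let
$\E_x=\E^1_x\oplus\dots\oplus\E^\ell_x$ be the Lyapunov splitting at
$x\in\La$; see Section \ref{Lyap}.

\vskip.2cm
\noindent{\bf Sub-resonance polynomials.}
For $x,y\in\La$, a polynomial map $Q:\E_x\to\E_y$ has \emph{type} $(i,s)$,
where $s=(s_1,\dots,s_\ell)$, if it takes values in $\E^i_y$ and is homogeneous
of degree $s_j$ in the $\E^j_x$ variable for each $j$. The \emph{weight} of
this type is
$$
\omega=s_1\chi_1+\dots+s_\ell\chi_\ell-\chi_i.
$$
Every polynomial map is, in a unique way, a sum of terms of distinct types.

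\begin{definition}
A polynomial map $\E_x\to\E_y$ that vanishes at $0$ is \emph{sub-resonance} if
all its terms have non-negative weight. These maps form a vector space
$\s_{x,y}$. The set of maps in $\s_{x,x}$ with invertible derivative at $0$ is
denoted by $G^\chi_x$.
\end{definition}

A sub-resonance polynomial has degree at most
$d=\lfloor\chi_1/\chi_\ell\rfloor$. Weights add when terms are substituted into
a term, so a composition of sub-resonance polynomials is sub-resonance. The set
$G_x^\chi$ is a Lie group \cite{GK}, but we will not use this.

Let $B_{x,r}\subset\E_x$ be the closed ball of radius $r$ about $0$ in the
standard norm. As in \cite{KS}, a map $R$ on a ball about $0$ is called $\Cr$
if it is $C^N$ and
$$
[R]_\alpha=\sup_{t\ne0}\,\|D^{(N)}_tR-D^{(N)}_0R\|\cdot\|t\|^{-\alpha}<\infty.
$$
The norm $\|R\|_{\Cr}$ is the largest of $[R]_\alpha$ and the suprema of
$\|D_t^{(n)}R\|$, $0\le n\le N$. For $\alpha=0$ the term $[R]_\alpha$ is
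omitted. A function $\varphi\ge0$ is \emph{$\e$-tempered} on a set if
$\sup_{k\ge0}e^{-\e k}\varphi(f^kx)<\infty$ for every $x$ in this set. When no
set is named, it is $\La$.

We fix an integer $N\ge1$ and $0\le\alpha\le1$ such that
\begin{equation}\label{crit}
N+\alpha>\chi_1/\chi_\ell.
\end{equation}
Then $d\le N$, and $\alpha>0$ if $N=1$. We put $\beta=\alpha$ if $N=1$ and
$\beta=1$ if $N\ge2$, and we put $\kappa=1+3/\beta$.

\begin{theorem}[Kalinin and Sadovskaya {\cite[Theorem 2.3]{KS}}]\label{NFext}
Suppose that Assumptions \ref{ass} and \eqref{crit} hold, and let $L\ge3N+1$.
There is $\e_*=\e_*(N,\alpha,L,\chi_1,\dots,\chi_\ell)>0$ with the following
property. Let $0<\e\le\e_*$, and let $\sigma$ be a positive measurable function
on $\La$. Assume that $\f_x$ is $\Cr$ on $B_{x,\sigma(x)}$ for each $x\in\La$,
with derivatives measurable in $x$, and that $1/\sigma$ and $\|\f_x\|_{\Cr}$
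are $\e$-tempered.

\vskip.15cm
\noindent{\bf (1)} There are a measurable function $\rho:\La\to(0,1]$ with
$1/\rho$ $\kappa\e$-tempered, sets $U_x\supset B_{x,\rho(x)}$ with
$\f_x(U_x)\subset U_{fx}$, and a measurable family of $\Cr$ diffeomorphisms
$\h_x:U_x\to\h_x(U_x)\subset\E_x$ with $\h_x(0)=0$ and $D_0\h_x=\Id$, such that
for every $x\in\La$
$$
\h_{fx}\circ\f_x=\p_x\circ\h_x\ \text{ on }U_x,
\quad\text{where }\p_x\in\s_{x,fx}.
$$
The norm $\|\h_x\|_{\Cr}$ is $L\e$-tempered, both in the standard metric and in
the $\e$-Lyapunov metric. In the latter, $\|D_0^{(n)}\h_x\|$ is
$n^2\e$-tempered for $1\le n\le N$.

\vskip.15cm
\noindent{\bf (2)} If $\tilde\h_x:\tilde U_x\to\E_x$ is another family as in
(1), with normal form $\tilde\p$, then $\h_x=G_x\circ\tilde\h_x$ on
$U_x\cap\tilde U_x$ for every $x\in\La$, where $G_x\in G_x^\chi$ is measurable
and tempered in $x$. If the derivatives of $\h_x$ and $\tilde\h_x$ at $0$ agree
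up to order $d$, then $G_x=\Id$. In particular, $\h$ is unique when $d=1$.

\vskip.15cm
\noindent{\bf (3)} Let $g:X\to X$ commute with $f$, and let $\La'\subset\La$ be
invariant under $f$ and $g$. Let $\g(x,t)=(gx,\g_x(t))$ preserve the zero
section and commute with $\f$. Assume that $\g_x$ is $\Cr$ on
$B_{x,\sigma(x)}$ for $x\in\La'$ and that $\|\g_x\|_{\Cr}$ is $\e$-tempered on
$\La'$. Then for every $x\in\La'$ the map $\h_{gx}\circ\g_x\circ\h_x^{-1}$
coincides on its domain with an element of $\s_{x,gx}$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.4]{KS}}]\label{Cinf}
If in addition each $\f_x$ is $C^\infty$ on $B_{x,\sigma(x)}$, and $1/\sigma$
and all the norms $\|\f_x\|_{C^n}$ are $\e'$-tempered for every $\e'>0$, then
the maps $\h_x$ are $C^\infty$ on $U_x$.
\end{corollary}

In (2), ``tempered'' means that the coefficients of $G_x$ are $c\e$-tempered on
all of $\La$, with $c=c(N,\alpha,L)$, and are $\e'$-tempered for every $\e'>0$
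almost everywhere.

Our formulation differs slightly from that of \cite{KS}. There $L$ is one
particular constant. We allow any large $L$, so that (2) covers every family
admitted there. We bound both $\rho$ and $1/\rho$, and we specify invariant
domains $U_x$ on which the identities hold; non-invariant domains are covered
in Section \ref{uniq}. In (3), the assumptions of \cite{KS} on measurability of
$\g$ and on $(D_0\g_x)^{-1}$ are not needed. We do not revisit the application
of the theorem to stable manifolds in \cite[Section 5]{KS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lyapunov exponents and Lyapunov norm}\label{Lyap}

We recall the standard facts about linear extensions that we use; see
\cite[Theorems 3.4.3 and 3.5.5, Proposition 3.5.8]{BP}. We write $F^k_x$ and
$\f^k_x$ for the fiber maps of the iterates of $F$ and $\f$.

By the Oseledets theorem, the regular points form an invariant set $\La$ of
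full measure. Over $\La$ there is a measurable $F$-invariant splitting
$\E_x=\bigoplus_i\E_x^i$ such that $k^{-1}\log\|F^k_xv\|\to\chi_i$ as
$k\to\pm\infty$ for all non-zero $v\in\E^i_x$. In the \emph{$\e$-Lyapunov
metric} the spaces $\E^i_x$ are mutually orthogonal, and
$$
\|v\|_x^2=m\sum_{k\in\Z}\|F_x^kv\|^2\,e^{-2\chi_ik-\e|k|}
\qquad\text{for }v\in\E^i_x.
$$
This metric is measurable, and there is a measurable $\e$-tempered function $K$
such that for all $x\in\La$
\begin{gather}
e^{\chi_i-\e}\|v\|_x\le\|F_xv\|_{fx}\le e^{\chi_i+\e}\|v\|_x
\qquad\text{for }v\in\E^i_x,\label{rates}\\
\|v\|\le\|v\|_x\le K(x)\|v\|\qquad\text{for }v\in\E_x.\label{compare}
\end{gather}
\emph{From now on, norms and balls refer to the Lyapunov metric unless stated
otherwise.} The symbol $B_{x,r}$ keeps its meaning. For a homogeneous
polynomial $Q$ we put $\|Q\|=\sup_{\|t\|\le1}\|Q(t)\|$.

Let $A$ and $A'$ be linear isomorphisms between fibers that preserve the
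splittings and satisfy \eqref{rates} with some $\eta$ in place of $\e$. If $Q$
is a term of weight $\omega$ and degree at most $N$, then
$(A')^{-1}\circ Q\circ A$ has the same type, and
\begin{equation}\label{type}
e^{\omega-(N+1)\eta}\,\|Q\|\le\|(A')^{-1}\circ Q\circ A\|
\le e^{\omega+(N+1)\eta}\,\|Q\|.
\end{equation}
Indeed, divide $A$ and $A'$ by $e^{\chi_j}$ on the $j$-th subspace, for each
$j$. This divides the composition by $e^\omega$. By orthogonality, the
resulting linear maps and their inverses have norms at most $e^\eta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{NFext}}

We write $x_k=f^kx$ and $y_k=f^ky$, and we denote by $Jw$ the Taylor polynomial
of order $N$ of a map $w$ at $0$. The letter $C$ stands for constants that
depend only on $N$, $\alpha$, $m$, and the exponents.

Let $\lambda$ be the largest among the negative weights and the number
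$(N+\alpha)\chi_\ell-\chi_1$. It exists because only finitely many weights
exceed any given number, and it is negative by \eqref{crit}. Also
$\lambda\ge\chi_\ell$, since $2\chi_\ell-\chi_\ell$ is a weight.

Let $\psi_k$, $k\ge0$, be locally defined $\Cr$ maps between fibers with
$\psi_k(0)=0$. We call this sequence \emph{$a$-slow with constant $M\ge1$} if,
for $M_k=Me^{ak}$, each $\psi_k$ is defined on the ball of radius $1/M_k$ and
has $\Cr$ norm at most $M_k$ there. On this ball we then have
\begin{equation}\label{hold}
\|D_t\psi_k-D_0\psi_k\|\le M_k\|t\|^\beta.
\end{equation}
We call a sequence \emph{slow} if it is $a$-slow for $a=c\e$, where $c$ depends
only on $N$, $\alpha$, and $L$. The proof applies Lemma \ref{calculus} and
Proposition \ref{linearization} a fixed number of times, so only finitely many
constants $c$ occur. We choose $\e_*$ so that for $\e\le\e_*$ each of the
corresponding rates $a$ satisfies
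\begin{equation}\label{eps}
\e+a/\beta\le-\lambda/(2N+6).
\end{equation}
The right side is at most $-\chi_\ell/8$.

\begin{lemma}\label{calculus}
Termwise compositions and Taylor polynomials of slow sequences are slow. If
$(\psi_k)$ is slow and $D_0\psi_k=\Id$, then the local inverses $\psi_k^{-1}$
form a slow sequence.
\end{lemma}

\begin{proof}
The claim about Taylor polynomials is clear. If two sequences have the same
bounds $M_k$, then their composition is defined on the ball of radius
$M_k^{-2}$, and by the chain rule its norm there is at most $CM_k^{N+2}$.

If $D_0\psi_k=\Id$, then by \eqref{hold} we have $\|D_t\psi_k-\Id\|\le1/2$ on
the ball of radius $(2M_k)^{-1/\beta}$. So $\psi_k$ is injective on this ball,
the image contains the ball of half the radius, and the inverse is
$2$-Lipschitz. The derivatives of $\psi_k^{-1}$ up to order $N$ are universal
polynomials in $(D\psi_k)^{-1},D^{(2)}\psi_k,\dots,D^{(N)}\psi_k$, composed
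with $\psi_k^{-1}$. Hence they and their $\alpha$-H\"older constants at $0$ are
bounded by $C$ times a power of $M_k$ that depends only on $N$.
\end{proof}

\subsection{Linearization along a forward orbit}

\begin{proposition}\label{linearization}
Let $x\in\La$, and let $\psi_k:\E_{x_k}\to\E_{x_{k+1}}$ be a slow sequence,
with rate $a$ and constant $M$, such that $D_0\psi_k=F_{x_k}$. There is
$\tau\in(0,1)$, depending only on $a$, $\e$, $N$, $\alpha$, $m$, and the
exponents, for which the following holds. Let $B_k\subset\E_{x_k}$ be the ball
of radius $r_k=(\tau/M_k)^{1/\beta}$.
\begin{itemize}
\item[(i)] We have $\psi_k(B_k)\subset B_{k+1}$, and
$\|\psi_k(t)\|\le e^{\chi_\ell/2}\|t\|$ on $B_k$.
\item[(ii)] There is a slow sequence $u_k:B_k\to\E_{x_k}$ such that
$D_0u_k=\Id$ and $u_{k+1}\circ\psi_k=F_{x_k}\circ u_k$ on $B_k$.
\item[(iii)] The map $t\mapsto r_0^{-1}u_0(r_0t)-t$ has $\Cr$ norm at most
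$1/2$ on the unit ball.
\item[(iv)] If all $\psi_k$ are sub-resonance polynomials, then so are all
$u_k$, and $u_0=\Id$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Rescaling.} Put $\eta=\e+a/\beta$ and consider on the unit balls the maps
$$
\phi_k(t)=r_{k+1}^{-1}\,\psi_k(r_kt),\qquad
A_k=D_0\phi_k=e^{a/\beta}F_{x_k}.
$$
The maps $A_k$ satisfy \eqref{rates} with $\eta$ in place of $\e$. Apart from
the factor $e^{a/\beta}$, rescaling multiplies the $n$-th derivative by
$r_k^{n-1}$ and $[\,\cdot\,]_\alpha$ by $r_k^{N+\alpha-1}$. Together with
\eqref{hold} this gives
\begin{equation}\label{small}
\|\phi_k-A_k\|_{\Cr}\le Cr_k^\beta M_k=C\tau.
\end{equation}
So $\|D_t\phi_k\|\le\xi:=e^{\chi_\ell+\eta}+C\tau$. For small $\tau$ we have
$\xi\le e^{\chi_\ell/2}$, and (i) follows.

Let $\cc_k$ be the space of $\Cr$ maps $w$ from the unit ball of $\E_{x_k}$ to
$\E_{x_k}$ with $w(0)=0$ and $D_0w=0$. We look for
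$u_k(t)=t+r_kw_k(t/r_k)$ with $w_k\in\cc_k$. The equation in (ii) becomes
\begin{equation}\label{eq}
w_k=A_k^{-1}\circ w_{k+1}\circ\phi_k+q_k,
\qquad\text{where }q_k=A_k^{-1}\circ\phi_k-\Id.
\end{equation}

\emph{Splitting.} We equip $\cc_k$ with the norm
$$
|w|=\sum_{(i,s)}\|w_{i,s}\|+[w]_\alpha,
$$
where $w_{i,s}$ is the term of type $(i,s)$ in $Jw$. By Taylor's formula this
norm is equivalent to the $\Cr$ norm, with constants $C$. Let $\Pi w$ be the
sum of the terms of $Jw$ of non-negative weight. Then
$\cc_k=\s_k\oplus\n_k$, where $\s_k$ is the image and $\n_k$ is the kernel of
the projection $\Pi$. Both $\Pi$ and $\Id-\Pi$ have norm at most $1$.

We write $A_k^{-1}\circ w\circ\phi_k=T_kw+\Delta_kw$, where the linear
operators $T_k,\Delta_k:\cc_{k+1}\to\cc_k$ are given by
\begin{align*}
T_kw&=A_k^{-1}\circ Jw\circ A_k+A_k^{-1}\circ(w-Jw)\circ\phi_k,\\
\Delta_kw&=A_k^{-1}\circ(Jw\circ\phi_k-Jw\circ A_k).
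\end{align*}
Since $Jw$ is a polynomial, $\Delta_kw$ is a sum of products each containing a
factor $\phi_k-A_k$. So \eqref{small} and the Leibniz rule yield
\begin{equation}\label{Delta}
\|\Delta_k\|\le C\tau\qquad\text{and}\qquad|q_k|\le C\tau.
\end{equation}
The operator $T_k$ preserves the type of each term of degree at most $N$. It
also preserves the class of \emph{flat} maps, those with $Jw=0$. Hence it maps
$\s_{k+1}$ bijectively onto $\s_k$, and it maps $\n_{k+1}$ into $\n_k$. We
claim that for small $\tau$
\begin{equation}\label{dich}
\begin{aligned}
|T_k^{-1}p|&\le e^{(N+1)\eta}\,|p| &&\text{for }p\in\s_k,\\
|T_kh|&\le e^{\lambda+(N+3)\eta}\,|h| &&\text{for }h\in\n_{k+1}.
\end{aligned}
\end{equation}
The norm of $w$ is the sum of the norms of its Taylor terms and of its flat
part, so we may consider these separately. For Taylor terms both inequalities
follow from \eqref{type}. If $R$ is flat, then
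$\|D_t^{(n)}R\|\le|R|\,\|t\|^\alpha$ for all $n\le N$. By the chain rule,
$D^{(N)}_t(R\circ\phi_k)$ equals
$D^{(N)}_{\phi_k(t)}R\,(D_t\phi_k,\dots,D_t\phi_k)$ plus terms in which a lower
derivative of $R$ is applied to derivatives of $\phi_k$, at least one of them
of order two or more. The latter are at most $C\tau$ by \eqref{small}.
Therefore
$$
|T_kR|\le e^{-\chi_1+\eta}\,(\xi^N+C\tau)\,\xi^\alpha\,|R|.
$$
As $\tau\to0$, the coefficient tends to
$e^{-\chi_1+\eta+(N+\alpha)(\chi_\ell+\eta)}\le e^{\lambda+(N+2)\eta}$. This
proves \eqref{dich}.

\emph{Solution.} We write $w_k=p_k+h_k$ with $p_k\in\s_k$ and $h_k\in\n_k$, and
we solve for $p_k$ forward in time and for $h_k$ backward. With
$z_k=q_k+\Delta_kw_{k+1}$, equation \eqref{eq} together with the initial
condition $p_0=0$ is equivalent to
\begin{equation}\label{system}
p_0=0,\qquad p_{k+1}=T_k^{-1}(p_k-\Pi z_k),\qquad
h_k=T_kh_{k+1}+z_k-\Pi z_k.
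\end{equation}
The right sides define an affine map of the Banach space of sequences $(w_k)$
with finite norm
$$
\sup_{k\ge0}\,e^{-(N+2)\eta k}\max\{|p_k|,|h_k|\}.
$$
By \eqref{Delta}, \eqref{dich}, and \eqref{eps}, the constant part of this map
has norm at most $C\tau$, and its linear part has norm at most
$$
\max\{e^{-\eta},\,e^{\lambda+(2N+5)\eta}\}+C\tau=e^{-\eta}+C\tau.
$$
So for small $\tau$ the iterates of the zero sequence converge to a solution of
\eqref{system} whose norm is at most $C\tau/(1-e^{-\eta/2})$. After decreasing
$\tau$ once more, we have $\|w_k\|_{\Cr}\le\frac12e^{(N+2)\eta k}$. For $k=0$
this is (iii). It also gives $\|u_k\|_{\Cr}\le2r_k^{-N}e^{(N+2)\eta k}$ on
$B_k$, which proves (ii).

If all $\psi_k$ are sub-resonance, then $q_k\in\s_k$ and
$\Delta_k(\s_{k+1})\subset\s_k$. Hence $h_k=0$ for all the iterates and for
their limit. Since $p_0=0$, we obtain (iv).
\end{proof}

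\subsection{Construction of the coordinate change $\h$}\label{constr}

For $x\in\La$ let
$$
M(x)=\sup_{k\ge0}\,e^{-2\e k}\max\bigl\{1,\ 1/\sigma(x_k),\
K(x_{k+1})\,\|\f_{x_k}\|_{\Cr}\bigr\},
$$
where the $\Cr$ norm is taken in the standard metric. This function is finite
and measurable, and $M(fx)\le e^{2\e}M(x)$. By \eqref{compare}, the sequence
$(\f_{x_k})$ is $2\e$-slow with constant $M(x)$. Proposition
\ref{linearization} applies to it with $\tau$ independent of $x$, and gives a
slow sequence $(u^x_k)$. We define
$$
r(x)=(\tau/M(x))^{1/\beta},\qquad U_x=\{t\in\E_x:\|t\|_x\le r(x)\},
\qquad \h_x=u^x_0.
$$
Then $U_x\subset B_{x,\sigma(x)}$. Since $r(fx)\ge e^{-2\e/\beta}r(x)$, parts
(i) and (ii) of the proposition show that $\f_x(U_x)\subset U_{fx}$, and that
for $t\in U_x$ and $k\ge0$
\begin{equation}\label{orbit}
\|\f^k_x(t)\|\le e^{k\chi_\ell/2}\|t\|\qquad\text{and}\qquad
u^x_k(\f_x^k(t))=F^k_x(\h_x(t)).
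\end{equation}

Each entry of each iterate of \eqref{system} is obtained from finitely many
maps $\phi_k$, $A_k^{\pm1}$, and projections to Lyapunov subspaces by taking
sums, compositions, and Taylor polynomials. So it is measurable in $x$ together
with its derivatives, and the same holds for the limit $\h_x$.

By (iii) we have $\|D_t\h_x-\Id\|\le1/2$ on $U_x$, so $\h_x$ is a
diffeomorphism onto its image. Also by (iii),
$$
\|D^{(n)}_t\h_x\|\le2\,r(x)^{1-n}\ \text{ for }0\le n\le N,
\qquad[\h_x]_\alpha\le r(x)^{1-N-\alpha}.
$$
If $2\le n\le N$, then $\beta=1$, so $\|D_0^{(n)}\h_x\|$ is
$2(n-1)\e$-tempered and hence $n^2\e$-tempered. Since $N+\alpha-1\le N\beta$,
we have $\|\h_x\|_{\Cr}\le2(M(x)/\tau)^N$, which is $2N\e$-tempered. Passing to
the standard metric costs a factor of at most $K(x)^{N+1}$, and the result is
$(3N+1)\e$-tempered. Finally, let $\rho=r/K$. Then $B_{x,\rho(x)}\subset U_x$,
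and $1/\rho$ is $(1+2/\beta)\e$-tempered. This proves all statements in part
(1) except the conjugacy equation.

\subsection{Comparison of linearizations and the normal form $\p$}

\begin{lemma}\label{comparison}
Let $x,y\in\La$. Let $u_k:\E_{x_k}\to\E_{x_k}$ and $v_k:\E_{x_k}\to\E_{y_k}$ be
slow sequences such that $D_0u_k=\Id$ and, for each $k$,
\begin{equation}\label{two}
u_k\circ\f^k_x=F^k_x\circ u_0\qquad\text{and}\qquad
v_k\circ\f^k_x=F^k_y\circ v_0
\end{equation}
near $0$. Then $G=J(v_0\circ u_0^{-1})$ belongs to $\s_{x,y}$. Moreover,
$v_0(t)=G(u_0(t))$ for every $t\in U_x$ at which \eqref{two} holds for all
large $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{calculus}, the sequence $\Phi_k=v_k\circ u_k^{-1}$ is slow. We
take its rate $a$ and its constant large enough that $v_k=\Phi_k\circ u_k$ on
the corresponding balls. By \eqref{two} we have
$\Phi_k\circ F_x^k=F_y^k\circ\Phi_0$ near $0$, and so
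$$
G=(F^k_y)^{-1}\circ J\Phi_k\circ F^k_x\qquad\text{for all }k.
$$
Applying \eqref{type} $k$ times, we see that any term of $G$ of negative weight
has norm $O(e^{k(\lambda+(N+1)\e+a)})$. This tends to zero by \eqref{eps}.
Hence $G\in\s_{x,y}$.

Now take $t$ as in the statement and put $z=u_0(t)$. The points $\f^k_x(t)$ and
$F^k_xz$ are $O(e^{k\chi_\ell/2})$ and $a<-\chi_\ell/2$, so for large $k$ they
lie in the balls above. Then \eqref{two} gives
$F^k_y\,v_0(t)=\Phi_k(F^k_xz)$, and thus
$$
v_0(t)-G(z)=(F^k_y)^{-1}\bigl((\Phi_k-J\Phi_k)(F^k_xz)\bigr).
$$
By Taylor's formula and \eqref{rates}, the right side is
$$
O\bigl(e^{k(-\chi_1+\e)}\cdot e^{ka}\cdot e^{k(N+\alpha)(\chi_\ell+\e)}\bigr)
=O\bigl(e^{k(\lambda+(N+2)\e+a)}\bigr),
$$
which also tends to zero by \eqref{eps}.
\end{proof}

We apply the lemma with $y=fx$, $u_k=u_k^x$, and the slow sequence
$v_k=u^{fx}_k\circ\f_{x_k}$. By \eqref{orbit}, on all of $U_x$ we have
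$$
v_k\circ\f^k_x=u_k^{fx}\circ\f^k_{fx}\circ\f_x
=F^k_{fx}\circ\h_{fx}\circ\f_x=F^k_y\circ v_0.
$$
Therefore $\h_{fx}\circ\f_x=\p_x\circ\h_x$ on $U_x$, where
$\p_x=J(\h_{fx}\circ\f_x\circ\h_x^{-1})$ is sub-resonance and measurable in
$x$. Part (1) is proved.

\subsection{Proof of part (2): uniqueness of $\h$}\label{uniq}

Fix $x\in\La$. The sequences $(\h_{x_k})$ and $(\tilde\h_{x_k})$ are slow by
the bounds in (1). Since $d\le N$, we have
$$
\tilde\p_{x_k}=
J\bigl(\tilde\h_{x_{k+1}}\circ\f_{x_k}\circ\tilde\h_{x_k}^{-1}\bigr).
$$
So $(\tilde\p_{x_k})$ is slow by Lemma \ref{calculus}, and
$D_0\tilde\p_{x_k}=F_{x_k}$. Parts (ii) and (iv) of Proposition
\ref{linearization} give a slow sequence of polynomials $S_k$ with $S_0=\Id$
and $S_k\circ\tilde\p^k_x=F^k_x$. This is an identity between polynomials, so
it holds on all of $\E_x$. The slow sequence $u_k=S_k\circ\tilde\h_{x_k}$ then
satisfies $u_0=\tilde\h_x$, $D_0u_k=\Id$, and
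\begin{equation}\label{tilde}
u_k\circ\f^k_x=S_k\circ\tilde\p^k_x\circ\tilde\h_x=F^k_x\circ u_0
\qquad\text{on }\tilde U_x.
\end{equation}
Lemma \ref{comparison} with $y=x$ and $v_k=u^x_k$ yields
$$
\h_x=G_x\circ\tilde\h_x\ \text{ on }U_x\cap\tilde U_x,
\qquad\text{where }G_x=J(\h_x\circ\tilde\h_x^{-1})\in G^\chi_x.
$$
If $\h_x$ and $\tilde\h_x$ agree at $0$ up to order $d$, then $G_x=\Id$,
because $\deg G_x\le d$.

Invariance of the sets $\tilde U_x$ was used only in \eqref{tilde}. Without it,
the conclusion holds at all points of $U_x$ whose forward orbits stay in the
domains of $\tilde\h$. By \eqref{orbit}, these points form a neighborhood of
$0$.

The formula for $G_x$ shows that it is measurable. By Lemma \ref{calculus} and
\eqref{compare}, the norm $\varphi(x)$ of its coefficients, in either metric,
is $c\e$-tempered on $\La$. The statement for almost every $x$ follows by a
standard argument. The function
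$$
\theta(x)=\log\,\sup_{k\ge0}\,e^{-c\e k}\max\{1,\varphi(x_k)\}
$$
satisfies $\theta\circ f-\theta\le c\e$. By Birkhoff's theorem
$\theta(x_k)/k$ has a limit almost everywhere, and by Poincar\'e recurrence
this limit is $0$. Since $\varphi\le e^\theta$, part (2) is proved.

\subsection{Proof of Corollary \ref{Cinf}}

Fix $x\in\La$ and $N'>N$. We repeat the construction of Section \ref{constr} in
class $C^{N'}$, with a small $\e'$ in place of $\e$, and obtain $C^{N'}$
solutions $u_k$ of \eqref{lin}. If $\e'$ is small enough, then \eqref{compare}
for the two Lyapunov metrics shows that $(u_k)$ is $2\e$-slow in the original
metric and regularity. By \eqref{orbit}, for all large $k$ the set
$\f^k_x(U_x)$ lies in the domain of $u_k$. For these $k$ the map
$(F^k_x)^{-1}\circ u_k\circ\f^k_x$ does not depend on $k$, and it extends $u_0$
to a $C^{N'}$ map on $U_x$. Lemma \ref{comparison} with $y=x$ and $v_k=u_k^x$
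gives $\h_x=G\circ u_0$ on $U_x$ for a polynomial $G$. So $\h_x$ is $C^{N'}$ on
$U_x$ for every $N'$.

\subsection{Proof of part (3): the centralizer}

We repeat the derivation of the conjugacy equation, with $\g$ in the role of
$\f$. Let $x\in\La'$ and $y=gx$. The sequence
$\g_{x_k}:\E_{x_k}\to\E_{y_k}$ is $2\e$-slow by \eqref{compare}, so
$v_k=u^y_k\circ\g_{x_k}$ is slow. On the neighborhood
$U_x\cap\g_x^{-1}(U_y)$ of $0$, commutation and \eqref{orbit} give
$$
v_k\circ\f^k_x=u^y_k\circ\f^k_y\circ\g_x
=F^k_y\circ\h_y\circ\g_x=F^k_y\circ v_0
\qquad\text{for all }k.
$$
By Lemma \ref{comparison} with $u_k=u_k^x$, on this neighborhood we have
$\h_{gx}\circ\g_x=G\circ\h_x$ for some $G\in\s_{x,gx}$. This proves part (3),
and with it Theorem \ref{NFext}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{BEFR24}

\bibitem[BP07]{BP} L. Barreira and Ya. Pesin. Nonuniform Hyperbolicity:
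Dynamics of Systems with Nonzero Lyapunov Exponents. Encyclopedia of
Mathematics and Its Applications {\bf 115}, Cambridge University Press, 2007.

\bibitem[BEFR24]{BEFR} A. Brown, A. Eskin, S. Filip, and F. Rodriguez Hertz.
Normal forms for contracting dynamics revisited. arXiv:2405.16208.

\bibitem[G02]{G} M. Guysinsky. The theory of non-stationary normal forms.
Ergodic Theory Dynam. Systems {\bf 22} (2002), 845--862.

\bibitem[GKt98]{GK} M. Guysinsky and A. Katok. Normal forms and invariant
geometric structures for dynamical systems with invariant contracting
foliations. Math. Res. Lett. {\bf 5} (1998), 149--163.

\bibitem[K24]{K} B. Kalinin. Non-stationary normal forms for contracting
extensions. In A Vision for Dynamics in the 21st Century, Cambridge University
Press, 2024. arXiv:2006.12662.

\bibitem[KS17]{KS} B. Kalinin and V. Sadovskaya. Normal forms for non-uniform
contractions. J. Mod. Dyn. {\bf 11} (2017), 341--368. Statements and numbering
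are those of arXiv:1604.03963.

\bibitem[KtL91]{KL} A. Katok and J. Lewis. Local rigidity for certain groups of
toral automorphisms. Israel J. Math. {\bf 75} (1991), 203--241.

\bibitem[Ly07]{Ly} A. Liapounoff. Probl\`eme g\'en\'eral de la stabilit\'e du
mouvement. Ann. Fac. Sci. Toulouse (2) {\bf 9} (1907), 203--474.

\bibitem[LL05]{LL} W. Li and K. Lu. Sternberg theorems for random dynamical
systems. Comm. Pure Appl. Math. {\bf 58} (2005), 941--988.

\bibitem[M19]{M} K. Melnick. Non-stationary smooth geometric structures for
contracting measurable cocycles. Ergodic Theory Dynam. Systems {\bf 39} (2019),
392--424. arXiv:1604.04423.

\bibitem[P30]{P} O. Perron. Die Stabilit\"atsfrage bei
Differentialgleichungen. Math. Z. {\bf 32} (1930), 703--728.

\bibitem[St57]{St} S. Sternberg. Local contractions and a theorem of
Poincar\'e. Amer. J. Math. {\bf 79} (1957), 809--824.

\bibitem[T26]{T} M. Tsujii. Non-stationary normal coordinates on neighborhoods
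of Pesin stable manifolds. arXiv:2602.05188.

\end{thebibliography}

\end{document}
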